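# Nonlinear transport in normal-superconducting devices beyond the Hartree level: a threshold at every rational multiple of the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear DC current of a normal-superconducting (N-S) device with a finite gap $\Delta$, keeping the Coulomb interaction as an operator. The theory is gauge invariant, and its expansion in the interaction converges below an explicit coupling. At zero temperature we locate all threshold singularities of this expansion. They lie at $eV=k\Delta/m$, where $m$ electrons can create $k$ quasiparticles. For almost every device with at least two levels, every such threshold occurs, and it first appears at order $k+m-2$, with $k+m$ the smallest even value allowed by the ratio. For almost every coupling in the range of convergence the singularities survive in the full current. The exact current-voltage characteristic is then not infinitely differentiable on any voltage interval, inside or outside the gap.

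## I. INTRODUCTION

A theory of nonlinear mesoscopic transport has to include the Coulomb interaction, since otherwise the current would depend on the zero of voltage [1]. Wang, Wei, Guo, Sun and Lin [2] met this requirement for N-S devices by solving the Green's function equations together with the Poisson equation. They obtained the I-V characteristic at the Hartree level and expanded it in powers of the bias. Their approach remains in use, for example for nonlinear thermoelectric transport [3,4]. At zero temperature a regular branch of the Hartree characteristic is analytic except at $eV=\pm\Delta$.

Correlations beyond the Hartree level have been treated by approximate self-energies [5] and by low-order perturbation theory [6]. Fermi-liquid theory gives exact low-energy results in the limit of a large gap [7,8]. The work closest to ours is that of Mkhitaryan and Raikh [9]. In lowest-order cotunneling they found an additional N-S anomaly at $eV=3\Delta$, where one electron can create three quasiparticles, as well as two-electron resonances tied to the level position.

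In this paper we treat the device of Ref. [2] to all orders in the interaction and in the tunneling, at finite gap. We show that the anomaly at $3\Delta$ belongs to a dense family, with one member at every nonzero rational multiple of $\Delta$. Those below the gap form a subharmonic structure that needs only one superconductor, unlike that of multiple Andreev reflection [10]. We then show that the summed series cannot cancel them, except for a set of couplings of measure zero. As far as we know, neither statement has been obtained before.

Several of our tools are standard. The convergence estimate is the tree bound for locally interacting fermions [11]. The location of thresholds follows the idea of Landau's analysis of Feynman diagrams [12]. A similar accumulation of multi-particle singularities is known for the Ising susceptibility [13].

Section II gives the gauge invariant theory. Section III states and proves the results on thresholds. Section IV contains applications, and Section V is a summary.

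## II. GAUGE INVARIANT THEORY WITH THE FULL INTERACTION

We set $e=\hbar=1$ and work at zero temperature. A quantum well with $n$ spin-degenerate levels is coupled to a normal lead $L$ and a BCS lead $R$, both in the wide bandwidth limit. The linewidth matrices $\Gamma_L,\Gamma_R$ are real and positive definite. The well has the Hamiltonian

$$H_d=\sum_{ij\sigma}\epsilon_{ij}c^\dagger_{i\sigma}c_{j\sigma}+\sum_{i\alpha}u_{i\alpha}v_\alpha n_i+\lambda W,\qquad W=\frac12\sum_{ij}K_{ij}(n_i-1)(n_j-1), \tag{1}$$

with $\epsilon$ and $K$ real symmetric. Here $\lambda K$ is the inverse capacitance matrix. The coefficient $u_{i\alpha}$ is the potential produced at site $i$ by a unit voltage on electrode $\alpha$, so $\sum_\alpha u_{i\alpha}=1$. Hartree factorization of $W$ gives the discretized Poisson equation of Ref. [2].

A common shift of all $v_\alpha$ is removed by a gauge transformation generated by the total particle number. This leaves $W$ unchanged, so the theory is exactly gauge invariant. We measure energies from the condensate and hold any gates fixed relative to it. The level matrix is then $h=\epsilon+uV$, with $V=v_L-v_R$ and $u={\rm diag}(u_{iL})$.

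We fix $u$ and a finite window of voltages. A *device* is a point $(\epsilon,\Gamma_L,\Gamma_R,K)$ of an open convex set, and "almost every" refers to Lebesgue measure. Particle-hole conjugation reverses $\epsilon$, $V$ and the current, so it is enough to take $V>0$.

At $\lambda=0$ the retarded function of the Nambu spinor $\Psi=(c_\uparrow,c_\downarrow^\dagger)$ is

$$G(E)=\Big[E-h\tau_z+\tfrac i2\Gamma_L+\tfrac i2\Gamma_R\big(y^{-1}P_++yP_-\big)\Big]^{-1},\qquad y=\sqrt{\frac{E-\Delta}{E+\Delta}} . \tag{2}$$

Here $P_\pm=(1\pm\tau_x)/2$, with $y>0$ outside the gap and $y=i|y|$ inside. Put $\tilde\Gamma_R=\theta(|E|-\Delta)\,\Gamma_R(y^{-1}P_++yP_-)$. The lead self-energies are

$$\Sigma_L^<=i\Gamma_L\theta(V\tau_z-E),\quad \Sigma_R^<=i\tilde\Gamma_R\theta(-E),\quad \Sigma_L^>=\Sigma_L^<-i\Gamma_L,\quad \Sigma_R^>=\Sigma_R^<-i\tilde\Gamma_R .$$

With $G^{\lessgtr}=G(\Sigma_L^\lessgtr+\Sigma_R^\lessgtr)G^\dagger$, the Keldysh matrix is

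$$\hat G=\begin{pmatrix}G+G^<&G^<\\ G^>&G^<-G^\dagger\end{pmatrix}.$$

It has three properties.

- **(P1)** It is real analytic except at the Fermi edges $\pm V$ and the gap edges $\pm\Delta$, and it has an expansion in $1/E$ at infinity.
- **(P2)** At a Fermi edge it jumps between two analytic functions.
- **(P3)** At a gap edge that is not also a Fermi edge it is continuous. On each side it is analytic in the square root of the distance to the edge.

The first two follow from $\Gamma_L>0$. For the third, write $G^{-1}$ in blocks with respect to $P_\pm$ and multiply the first block row by $y$. At $y=0$ the result is block triangular, with invertible diagonal blocks $i\Gamma_R/2$ and $\Delta+i\Gamma_L/2$. Hence $G$ is analytic in $y$ and $GP_+=O(y)$, so $G\tilde\Gamma_RG^\dagger$ is analytic and $O(y)$. The edge $-\Delta$ is treated in the same way.

We now include the interaction. In terms of Majorana operators with $\gamma_a^2=1$, we have $W=\sum w_{abcd}\gamma_a\gamma_b\gamma_c\gamma_d$ up to a constant, with $w$ totally antisymmetric. If $W$ is switched on at time $t_0$, the Heisenberg operators obey

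$$\gamma_e^H(t)=\gamma_e(t)+4i\lambda\sum_{abcd}w_{abcd}\int_{t_0}^t dt'\,\{\gamma_d(t'),\gamma_e(t)\}\,\gamma_a^H(t')\gamma_b^H(t')\gamma_c^H(t'). \tag{3}$$

The free anticommutator is the Fourier transform of $i(G-G^\dagger)$. This function has no Fermi edges, so by (P3) the anticommutator decays as $|t|^{-3/2}$. Therefore

$$\ell=\sup_V\max_e\,4\sum_{abcd}|w_{abcd}|\int_0^\infty dt\,|\{\gamma_d(0),\gamma_e(t)\}|$$

is finite. The iteration of Eq. (3) is majorized in norm, term by term, by the series solution of $z=1+|\lambda|\ell z^3$. It thus converges for complex $\lambda$ with

$$|\lambda|<\lambda_0=\frac{4}{27\ell}, \tag{4}$$

and $\|\gamma^H\|\le 3/2$. By dominated convergence the limit $t_0\to-\infty$ exists and defines the steady state.

The outgoing field in the normal lead is $b=b_0-i\sqrt{\Gamma_L}\,GT$, where $b_0$ is its value at $\lambda=0$ and $T=\lambda[\Psi,W]^H$. The current is the incoming minus the outgoing charge flux:

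$$I=I_0-2\,{\rm Im}\langle\zeta^\dagger(0)T(0)\rangle-\int dt\,\langle T^\dagger(t)Y(t)T(0)\rangle . \tag{5}$$

Here $I_0$ is the noninteracting current, $\zeta(E)=G^\dagger\sqrt{\Gamma_L}\tau_zb_0(E)$ and $Y(E)=G^\dagger\Gamma_L\tau_zG$. The field $\zeta(t)$ is bounded because $G$ is square integrable, and $Y(t)$ is integrable by (P3). It follows that

$$I(V,\lambda)=\sum_{p\ge0}\lambda^pI_p(V) \tag{6}$$

is analytic and bounded in the disc (4), uniformly in $V$. Equations (3) and (5) replace the Hartree equations of Ref. [2].

To study the coefficients we write the same current in Meir-Wingreen form [5,14], with $\mathcal G$ the interacting Green's function:

$$I=\int\frac{dE}{2\pi}{\rm Tr}\,\tau_z\big[\Sigma_L^<\mathcal G^>-\Sigma_L^>\mathcal G^<\big].$$

By Wick's theorem, $I_p$ for $p\geq1$ is a finite sum of connected vacuum diagrams with $p$ quartic vertices. All lines are $\hat G$ except one *marked* line,

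$$\hat G\hat\Lambda\hat G,\qquad \hat\Lambda=\begin{pmatrix}0&\tau_z\Sigma_L^<\\-\tau_z\Sigma_L^>&0\end{pmatrix}. \tag{7}$$

The marked line also has properties (P1)-(P3).

## III. THE THRESHOLDS OF THE I-V CHARACTERISTIC

For rational $V_0/\Delta>0$, let $(m,k)$ be the smallest pair of positive integers such that

$$mV_0=k\Delta,\qquad N\equiv m+k\ \text{ is even}. \tag{8}$$

This is the threshold at which $m$ electrons leave the normal lead and create $k$ quasiparticles, with $(m-k)/2$ pairs added to the condensate. We call a function *singular* at a point if it has no asymptotic Taylor expansion to all orders there. Our results are as follows.

**(A)** For every device, $I_p$ is infinitely differentiable at $V_0>0$ unless $V_0/\Delta$ is rational with $N\le p+2$.

**(B)** For $n\ge2$ and almost every device, $I_{N-2}$ is singular at every threshold $V_0\ne\Delta$.

**(C)** For such a device and almost every $\lambda\in(-\lambda_0,\lambda_0)$, the full current is singular at every rational multiple of $\Delta$ in the window other than $0$ and $\pm\Delta$. In particular it is not infinitely differentiable on any interval.

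For $n=1$, statements (B) and (C) hold for voltages above the gap.

### A. Location of the thresholds

The case $p=0$ follows directly from (P1)-(P3), and $V_0=\Delta$ is always allowed in (A). So let $p\ge1$, and let $V$ be near $V_0\neq\Delta$.

With a smooth partition of unity, split each line into four *edge parts* and a *regular part*. An edge part has energy $c+x$, with $c\in\{\pm V,\pm\Delta\}$ and $|x|<\eta$. As a bounded function of $x$ it depends smoothly on $V$. By (P1) the regular part is bounded and rapidly decreasing in time, as are its $V$ derivatives.

Expand every diagram accordingly. In each term the regular lines join the vertices into connected clusters. The time integrals within a cluster converge absolutely. They give a smooth function of $V$ and of the edge energies, multiplied by a delta function for energy conservation. One delta function is omitted, since the current is a rate.

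For a cluster $C$, write the sum of the outgoing edge values $c$ as $k_C\Delta-m_CV$. Energy conservation reads

$$\sum_l\pm x_l=m_CV-k_C\Delta . \tag{9}$$

A cluster with $\nu$ vertices has at least $\nu-1$ regular lines. The number of ends of edge lines attached to it is therefore even and at most $2\nu+2$. Thus

$$m_C+k_C\ \text{is even},\qquad |m_C|+|k_C|\le2\nu+2 . \tag{10}$$

There are three cases.

1. If $m_CV_0\ne k_C\Delta$ for some cluster, Eq. (9) has no solution for small $\eta$, and the term vanishes near $V_0$.
2. If all $(m_C,k_C)$ are zero, the constraints do not depend on $V$, and the term is smooth.
3. Otherwise $V_0/\Delta$ is rational and every $(m_C,k_C)$ is an integer multiple of $(m,k)$. These pairs add to zero, so at least two are nonzero. By Eq. (10), each of those two clusters has at least $q=N/2-1$ vertices.

The third case requires $p\ge2q=N-2$, which proves (A).

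For $p=N-2$ all the inequalities are equalities. There are exactly two clusters, $A$ and $B$, and both are trees. They are joined by $m$ Fermi lines and $k$ gap lines, which carry the energies $-V+x_l$ and $\Delta+x_l$ from $A$ to $B$. The remaining constraint is

$$\sum_{l=1}^Nx_l=\omega,\qquad \omega\equiv mV-k\Delta .$$

The internal lines of the two trees stay away from all edges. Such a line separates $j$ Fermi legs and $j'$ gap legs from the others, where $j+j'$ is odd and $3\le j+j'\le N-3$. If $jV_0-j'\Delta$ were $\pm V_0$ or $\pm\Delta$, then $(j\mp1,j')$ or $(j,j'\pm1)$ would be a multiple of $(m,k)$. This is impossible, because the sum of its entries lies between $2$ and $N-2$. For small $\eta$ the internal lines are therefore the full lines, and they are analytic.

### B. The singular part

Near $x=0$ an edge line $\sigma(x)$ equals $\sigma_+(\sqrt x)$ for $x>0$ and $\sigma_-(\sqrt{-x})$ for $x<0$, with $\sigma_\pm$ analytic. Define its edge density

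$$\rho(x)=\sigma_+(\sqrt x)-\sigma_-(i\sqrt x),\qquad x>0. \tag{11}$$

At a Fermi edge this is the jump. At a gap edge it is a power series in $\sqrt x$ with no constant term.

Near the origin, $\sigma-\theta\rho$ is the boundary value of a function analytic in the lower half plane. After a smooth cutoff, deformation of the contour shows that $\int(\sigma-\theta\rho)e^{-ixt}dx$ decreases faster than any power as $t\to+\infty$.

Let $\chi(\omega)$ be a smooth cutoff with small support, equal to one near zero, and put $\tilde I_p(t)=\int\chi I_pe^{-i\omega t}d\omega$. In the two-tree terms, write the smooth factors and the smooth dependence on $\omega$ as Fourier integrals with rapidly decreasing weights. The transform then becomes a superposition of products of the transforms of the $N$ edge lines, at shifted times. All factors are bounded, so any term containing a factor $\sigma-\theta\rho$ is rapidly decreasing. Hence, as $t\to+\infty$,

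$$\tilde I_{N-2}(t)=\int_0^\infty\chi(\omega)D(\omega)e^{-i\omega t}d\omega+O(t^{-\infty}), \tag{12}$$

$$D(\omega)=\sum\int_{x_l>0}\prod_l dx_l\;\delta\Big(\omega-\sum_lx_l\Big)\,\Phi(x,\omega)\prod_l\rho_l(x_l,\omega). \tag{13}$$

The sum runs over two-tree diagrams and their indices, and $\Phi$ contains the vertices and internal lines.

Rescaling $x_l$ by $\omega$ shows that $D$ is a convergent power series in $\sqrt\omega$. Its coefficients are polynomials in $K$ and in Taylor coefficients of the lines. They are therefore real analytic functions of the device. If $D\not\equiv0$ and its first term is $Z\omega^\alpha$, then

$$\tilde I_{N-2}(t)\simeq Z\,\Gamma(\alpha+1)\,(it)^{-\alpha-1}. \tag{14}$$

Section III E shows that this implies a singularity at $V_0$.

The zero set of a nonzero real analytic function on a connected domain has measure zero, and there are only countably many thresholds. To prove (B) it is thus enough to find, for each $(m,k)$, one device with $D\not\equiv0$. This needs an argument, because $D$ contains interference terms and has no definite sign in general.

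### C. A device for which the singular part is a golden-rule rate

Let $K_{11}=1$ be the only nonzero element of $K$. Take $\Gamma_L$ and $\Gamma_R$ diagonal, with $(\Gamma_R)_{ii}=2\beta_i$, and decouple the levels $i>2$ from the first two. We make two choices.

- For $V_0>\Delta$, take $\epsilon_{12}=0$ and $(\Gamma_L)_{11}=\Gamma$. Only level 1 is involved.
- For $V_0<\Delta$, take $\epsilon_{12}=s$, $(\Gamma_L)_{22}=\Gamma$ and $(\Gamma_L)_{11}=s^4\Gamma$. Level 2 supplies the Andreev reflection needed to absorb $(m-k)/2$ pairs.

Restrict $\omega$ to $0\le\omega\le\omega_0=\Delta/4m$. All threshold energies are multiples of $\Delta/m$, so on this interval the internal lines still avoid the edges. Choose the diagonal elements $h_1,h_2$ of $h$ larger than $3N\Delta$, and fix a small $\beta_2$. We shall let $\Gamma\to0$, then $s\to0$, then $\beta_1\to0$.

These limits are regular. At $\Gamma=s=0$ the Green's function $G_i$ of level $i$ satisfies

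$$y\det G_i^{-1}=y\,(E^2-h_i^2-\beta_i^2)+i\beta_iE(1+y^2). \tag{15}$$

Equation (11) involves $G$ at small real $y$ of both signs. There the modulus of (15) is at least a constant times $|y|+\beta_i$, while $y$ times each cofactor is $O(|y|+\beta_i)$. So $G_i$ is analytic there and bounded uniformly in $\beta_i$. At the Fermi and internal energies it is regular because $h_i$ is large.

Regularity persists for small $\Gamma$ and $s$, by compactness. For these devices $D$ is therefore analytic in $\sqrt\omega$ on the whole interval. It is enough to show that $D(\omega)\neq0$ at one point.

Every Fermi density is $O(\Gamma)$, and the marked line is $O(\Gamma)$ wherever it is placed. At the leading order $\Gamma^m$ the marked line must then be one of the $m$ Fermi lines. After the three limits the lines on level 1 are as follows.

1. An internal line becomes ${\rm diag}(g,-g)$ in Keldysh space, with $g(E)=(E-h_1\tau_z)^{-1}$. Each tree therefore lies on a single branch of the contour.
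2. The marked density becomes off-diagonal in Keldysh space, by Eq. (7). The two trees therefore lie on opposite branches.
3. The gap densities vanish when $A$ is on the backward branch, since the superconductor contains no quasiparticles. When $A$ is on the forward branch they are proportional to $g\tilde\Gamma_Rg$. Before the last limit they are bounded by a constant times $\beta_1/\sqrt x$, so dominated convergence applies.
4. With $A$ forward and $B$ backward, the marked density is minus the unmarked one, for either spin.

The surviving diagrams consist of a tree amplitude, its complex conjugate, and $N$ lines cut between them, with $m$ equal choices for the mark. They add up to a golden-rule rate. With the factor $s^{2m}$ omitted for $V_0>\Delta$,

$$\lim\frac{D(\omega)}{\Gamma^ms^{2m}\beta_1^k}=c\sum\int_{x_l>0}\prod_ldx_l\;\delta\Big(\omega-\sum_lx_l\Big)\,|M(E_1,\dots,E_N)|^2,\qquad c\ne0 . \tag{16}$$

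The sum runs over spins and quasiparticle polarizations. The amplitude $M$ is the signed sum of all trees with $N$ labelled legs and internal lines $g$. Leg $l$ injects the energy $E_l$ and carries a Nambu vector $a_l$, with $\sum_lE_l=0$.

A gap leg has $E_l=-\Delta-x_l$. Its two polarizations span Nambu space, since $\tilde\Gamma_R>0$. A Fermi leg has $E_l=V-x_l$ and $a_l=g(E_l)f(E_l)$. With $\mathbf e=(1,0)$, we have $f=\mathbf e$ for $V_0>\Delta$, while for $V_0<\Delta$

$$f(E)=\tau_zG_2(E)\mathbf e\ \propto\ \Big(\sqrt{\Delta^2-E^2}\,(E+h_2)+\beta_2E,\ \ \beta_2\Delta\Big). \tag{17}$$

### D. The tree amplitude does not vanish

Suppose that (16) is zero. Then $M$ vanishes on an open subset of the hyperplane $\sum E_l=0$. By linearity it does so for arbitrary constant vectors on the gap legs. By analytic continuation it vanishes for complex energies too, with $f$ continued to the cut plane. We obtain a contradiction by isolating a single tree.

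Use the doublets $\Psi^\uparrow=(c_\uparrow,c^\dagger_\downarrow)$ and $\Psi^\downarrow=(c_\downarrow,-c_\uparrow^\dagger)$, which have the same propagator. The quartic vertex is $\Psi_1^\uparrow\Psi_2^\uparrow\Psi_1^\downarrow\Psi_2^\downarrow$. Write $[a,b]$ for the determinant of two Nambu vectors. A vertex with spin-up legs $a,a'$ and spin-down legs $b,b'$ equals $\pm[a,a'][b,b']$. Joining $a,a',b$ thus produces a spin-up line with the vector $\pm[a,a']\,gb$.

Give spin up to the legs $1,2,4,6,\dots,N-2$ and spin down to the others. The propagator $g$ has a simple pole at $E=h_1$, with residue $\mathbf e\mathbf e^T$.

Take the residue of $M$ at $E_1+E_2+E_3=h_1$, with the other variables generic. Only trees in which legs $1,2,3$ meet at one vertex contribute. What remains is an amplitude with $N-2$ legs, one of which has energy $h_1$ and a vector proportional to $\mathbf e$.

Next take the residue at $h_1+E_4+E_5=h_1$. This selects the trees in which the new leg meets legs 4 and 5. After $q-1$ such steps a single tree is left, and its value is

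$$\pm[a_1,a_2]\,[a_{N-1},a_N]\prod_{j=1}^{q-1}(\mathbf e^Ta_{2j+1})\,[\mathbf e,a_{2j+2}] . \tag{18}$$

For $N=4$ no residue is needed and the product is empty. On the set where the residues are taken, no individual energy is fixed. Moreover $E_1,E_2$ vary independently, and so do $E_{N-1},E_N$.

For $V_0>\Delta$ we have $m<N/2$, so all Fermi legs can be placed at odd positions. Their vectors are parallel to $\mathbf e$. With generic vectors on the gap legs, every factor in (18) is nonzero.

For $V_0<\Delta$, Eq. (17) shows that neither component of a Fermi vector vanishes identically. Because of the square root, their ratio is not constant. Every factor in (18) is then nonzero at generic energies, wherever the Fermi legs are placed.

In both cases $M\not\equiv0$, so the limit (16) is nonzero. Hence $D\not\equiv0$ for some device with small positive parameters, and Eq. (14) holds at every threshold $V_0\ne\Delta$ for almost every device.

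### E. From the coefficients to the full current

Let $\psi(\omega)=\int\varphi(r)e^{-i\omega r}dr$, where $\varphi\ge0$ is a nonzero smooth function supported in $[1,2]$. Then $\psi$ decreases rapidly and all its moments vanish. Define

$$F_t(\lambda)=\int\chi(\omega)\,\psi(t\omega)\,I(V,\lambda)\,d\omega,\qquad t\ge1. \tag{19}$$

If a bounded function has a Taylor expansion to all orders at $V_0$, its transform of the form (19) is $O(t^{-J})$ for every $J$. Indeed, a polynomial gives a rapidly decreasing contribution, and a remainder $O(|\omega|^J)$ gives $O(t^{-J-1})$.

By Eq. (14), however, the coefficient of $\lambda^{N-2}$ in $F_t$ is asymptotic to

$$Z\,\Gamma(\alpha+1)\,(it)^{-\alpha-1}\int\varphi(r)\,r^{-\alpha-1}dr\neq0 . \tag{20}$$

This completes the proof of (B).

For (C) we use the two-constants theorem [15] in the following form. Let $F$ be analytic with $|F|\le F_{\max}$ in $|\lambda|<\lambda_0$. Suppose that $|F|\le\kappa\le F_{\max}$ on a closed subset of $[-\lambda_1,\lambda_1]$ of measure at least $\mu>0$, where $\lambda_1<\lambda_0$. Then

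$$|F|\le F_{\max}^{1-\vartheta}\kappa^{\vartheta}\qquad\text{for }|\lambda|\le\lambda_1,$$

where $\vartheta>0$ depends only on $\mu,\lambda_1,\lambda_0$. This follows from harmonic measure in the upper half disc together with the three-circle theorem.

By Section II, $F_t$ is analytic and bounded in the disc, uniformly in $t$. Suppose that the current were not singular at $V_0$ for a set of couplings of positive outer measure. Choose $\lambda_1$ so that the part of this set in $[-\lambda_1,\lambda_1]$ has outer measure $2\mu>0$. For every $J$, this part is covered by the increasing closed sets

$$\{\lambda\in[-\lambda_1,\lambda_1]:\ |F_t(\lambda)|\le Ct^{-J}\text{ for all }t\ge1\},\qquad C=1,2,\dots$$

One of them has measure at least $\mu$. Therefore $F_t=O(t^{-J\vartheta})$ throughout $|\lambda|\le\lambda_1$, with $\vartheta$ independent of $J$.

Cauchy's formula gives the same bound for the coefficient of $\lambda^{N-2}$. For large $J$ this contradicts Eq. (20). The exceptional couplings thus have measure zero at each threshold, and taking the countable union proves (C).

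## IV. APPLICATIONS

### A. The first anomalies

By (A) and (B), the thresholds appear in the following sequence.

| Order | New thresholds $V/\Delta$ |
|---|---|
| $\lambda^2$ | $1/3,\ 3$ |
| $\lambda^4$ | $1/5,\ 1/2,\ 2,\ 5$ |
| $\lambda^6$ | $1/7,\ 3/5,\ 5/3,\ 7$ |

Their positions do not depend on the levels, the contacts or the capacitances.

The anomaly at $\Delta/3$ already occurs for a single level. Here three electrons turn into a Cooper pair and a quasiparticle. This channel is absent from Ref. [2], where the zero-temperature current inside the gap is purely Andreev.

For $N=4$ the trees have no internal lines. To leading order in $\Gamma_L$ the reasoning of Section III C therefore applies at any fixed $\Gamma_R$, provided the Andreev level is not at $\Delta/3$. The Fermi vector is $a(E)=G(E)\mathbf e$ evaluated at $\Gamma_L=0$, and $M=[a(E_1),a(E_2)]\,[a(E_3),a_4]$.

Legs 1 and 2 have the same spin, and the first factor is approximately $(x_1-x_2)[a,\partial_Ea]$. The gap density is $\sqrt{x_4}$ times a positive definite matrix. The phase space integral of $(x_1-x_2)^2\sqrt{x_4}$ is proportional to $\omega^{11/2}$. At this order $D$ is real, so the singular part of the current is $\lambda^2\theta(\omega)D(\omega)$:

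$$I_{\rm sing}\propto\lambda^2\,\Gamma_L^3\,[a,\partial_Ea]^2_{E=\Delta/3}\;\theta(3V-\Delta)\,(3V-\Delta)^{11/2}. \tag{21}$$

At a general threshold, Eq. (13) and the bound $\rho=O(\sqrt x)$ at the gap edges give

$$\alpha\ge m+\tfrac32k-1 .$$

High-order anomalies are thus very weak. The smaller exponent found in Ref. [9] at $3\Delta$ refers to lowest order in tunneling, where the divergence of the BCS density of states is not cut off.

### B. Weakly nonlinear regime

In the Hartree theory the density and the current are analytic in the internal potential and in $V$ for $V\ne\pm\Delta$. On any branch where the linearized Poisson equation is invertible, the implicit function theorem makes the characteristic analytic. The expansion

$$I=G_{11}V+G_{111}V^2+\cdots$$

then converges near zero bias.

This property does not survive in the exact theory. A convergent power series is analytic, whereas by (C) every interval contains singular points of $I$. For almost every device with $n\ge2$ and almost every $|\lambda|<\lambda_0$, no power series in the bias represents the current on any interval, however short. The weakly nonlinear expansion can at most be asymptotic.

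The expansion in the interaction remains usable at all voltages in the window. If $I_{\max}$ bounds the current in the disc (4), Cauchy's estimate gives

$$\Big|I-\sum_{j\le p}\lambda^jI_j\Big|\le I_{\max}\frac{(|\lambda|/\lambda_0)^{p+1}}{1-|\lambda|/\lambda_0}.$$

## V. SUMMARY

We have extended the gauge invariant theory of N-S devices from the Hartree level to the full Coulomb interaction, as a convergent series at finite gap. Its thresholds are the rational multiples of the gap, and for almost every device with at least two levels each one first appears at order $k+m-2$. For almost every coupling in the range of convergence they are singular points of the exact current, which is consequently not infinitely differentiable on any interval.

The results assume zero temperature, wide-band leads and positive definite linewidth matrices. Statements (A) and (B) do not involve the size of the coupling, but (C) is proved only for $|\lambda|<\lambda_0$. We have bounded the general threshold exponents without determining them. For a single level, we have not shown that every threshold below the gap occurs.

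## References

[1] M. Büttiker, J. Phys.: Condens. Matter **5**, 9361 (1993); T. Christen and M. Büttiker, Europhys. Lett. **35**, 523 (1996).

[2] J. Wang, Y. Wei, H. Guo, Q.-f. Sun and T.-h. Lin, arXiv:cond-mat/0011150.

[3] S.-Y. Hwang, R. López and D. Sánchez, arXiv:1503.02297.

[4] S. Verma, arXiv:2611.14991.

[5] R. Fazio and R. Raimondi, Phys. Rev. Lett. **80**, 2913 (1998).

[6] H. Soller and A. Komnik, arXiv:1404.5654.

[7] C. P. Moca, C. Mora, I. Weymann and G. Zaránd, arXiv:1701.06215.

[8] A. Oguri, M. Hashimoto and Y. Teratani, arXiv:2602.12578.

[9] V. V. Mkhitaryan and M. E. Raikh, arXiv:0802.0586.

[10] T. M. Klapwijk, G. E. Blonder and M. Tinkham, Physica B+C **109-110**, 1657 (1982).

[11] D. D. Botvich and V. A. Malyshev, Commun. Math. Phys. **91**, 301 (1983); V. Jakšić, Y. Ogata and C.-A. Pillet, Ann. Henri Poincaré **8**, 1013 (2007); H. D. Cornean, V. Moldoveanu and C.-A. Pillet, arXiv:1305.4410; H. Maassen and D. Botvich, arXiv:2607.03235.

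[12] L. D. Landau, Nucl. Phys. **13**, 181 (1959).

[13] B. Nickel, J. Phys. A **32**, 3889 (1999).

[14] Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).

[15] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Chap. 4.
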